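# Mass gap transition and localization in random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mass gap produced by the Higgs-like mechanism of Kleftogiannis and Amanatidis on uniform random graphs with $n$ vertices and $Rn$ edges. At fixed density $R$ the gap closes as $n\to\infty$. For integer mean degree it opens at the sharp threshold $(4\pi R)^R=n$, well before the graph becomes connected. We find its leading asymptotics from just above this threshold up to almost complete graphs. For $R\gg\ln^3n$, away from the complete graph, each of the lightest massive modes localizes on a single vertex of nearly average degree, and the low spectrum has Poisson statistics. The heaviest mode also localizes on a single vertex. This is the vertex of largest degree for $\ln^2n\ll R\ll\ln^3n$, but at higher densities it is equally likely to be the vertex of smallest degree. Modes of intermediate mass occupy a vanishing fraction of the graph. All the results are proved.

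---

Random graphs are minimal models in which physical quantities can arise from connectivity alone. Kleftogiannis and Amanatidis [1] proposed that mass can arise in this way, through a Laplacian whose edge weights are the squared fluctuations of the degrees. Their numerical study found a mass gap that first grows and then falls with the density, localized modes at both ends of the spectrum, and heavy modes on vertices of large degree. To our knowledge, there are no asymptotic results for this model. For the ordinary Laplacian, the gap below the connectivity threshold is set by dangling paths [2], and the extreme eigenvalues of dense graphs have Poisson statistics [3]. Edge localization is known for sparse adjacency matrices [4], and degree-weighted Laplacians have been studied when the weights are asymptotically constant [5]. These results do not cover the weights of Ref. [1], which are correlated with the graph, fluctuate on the scale of their mean, and can vanish. Here we obtain the gap and the localization properties for large $n$. We borrow the idea of isolating small trees of low-degree vertices from Ref. [2], and that of comparing extreme eigenvalues with diagonal entries from Ref. [3].

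We consider the uniform random graph $G(n,m)$, whose density $R=m/n$ may depend on $n$, and write
$$d=2R,\qquad p=\frac d{n-1},\qquad q=1-p,\qquad \sigma^2=dq,\qquad \ell=\ln n .$$
As in Ref. [1], the degree field is $\phi_i=d_i-\bar d$, where $\bar d$ is the average of the degrees $d_i$ over the giant component. The mass matrix $M$ of this component, at unit coupling, is defined by
$$f^\top Mf=\sum_{\text{edges }ij}(\phi_i^2+\phi_j^2)(f_i-f_j)^2. \tag{1}$$
Its eigenvalues $0=\lambda_0\le\lambda_1\le\cdots$ are the squared masses, $\Psi_k$ are the normalized modes, and $\lambda_1$ is the mass gap. Limits of random quantities are in probability unless stated otherwise, and "whp" means with probability tending to one. An estimate holds with *overwhelming probability* if, for every fixed $K$, it fails with probability $O(n^{-K})$ when its constants are suitably chosen.

Let $A$ be the adjacency matrix, $H=A-p\mathbf 1\mathbf 1^\top$, and $V_i=M_{ii}=d_i\phi_i^2+\sum_{j\sim i}\phi_j^2$. If $f\perp\mathbf 1$ is supported on the giant component, then $Af=Hf$, so
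$$f^\top Mf=\sum_iV_if_i^2-2\sum_i\phi_i^2f_i(Hf)_i. \tag{2}$$
The same identity holds with any other numbers in place of the $\phi_i^2$. Let $n_g$ be the size of the giant component and $V_{(k)}$ the $k$th smallest $V_i$. The min–max principle, applied to the span of the constant vector and $k$ coordinate vectors, gives
$$\lambda_k\le\frac{V_{(k)}+2(k-1)\max_i\phi_i^2}{1-k/n_g}. \tag{3}$$

We use three standard facts. The first compares $G(n,m)$ with the graph $G(n,p)$ of independent edges. Put $N=\binom n2$ and prescribe the states of $r$ vertex pairs, $t$ of them being edges. The ratio of the probabilities of this event in the two models is
$$\frac{P[\mathrm{Bin}(N-r,p)=m-t]}{P[\mathrm{Bin}(N,p)=m]}. \tag{4}$$
It is at most $N+1$, so overwhelming probability carries over to $G(n,m)$. By the local limit theorem it is $O(1)$ for $r\le N/2$, and $1+o(1)$ for $r=o(N)$ and $t-rp=o(\sigma\sqrt n)$. Summing over outcomes extends these bounds to events decided by exposing pairs one after another.

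The second fact is Theorem 5.2 of Ref. [6], which states that $\|A-\mathbb EA\|=O(\sqrt{d+\ell})$ in $G(n,p)$ with overwhelming probability. Hence, with overwhelming probability,
$$\|H\|=O(\sqrt{d+\ell}). \tag{5}$$

The third is that $n_g=n-o(n)$ whp when $d\to\infty$ [7]. By counting spanning trees and using Eq. (4), the expected number of vertices in components of size $k\le n/8$ is then at most
$$Ck\binom nk k^{k-2}p^{k-1}q^{k(n-k)}\le Cne^{-3dk/4}. \tag{6}$$
These vertices have degree below $k$, so Markov's inequality gives $|\bar d-d|\le e^{-d/2}$ whp.

We begin with the mass gap. Define $\chi$ and $\gamma\in(0,1)$ by
$$\chi=4\pi R\,n^{-1/R},\qquad \gamma-1-\ln\gamma=\frac{\ln n}{R}, \tag{7}$$
and let
$$\vartheta(\beta)=\sum_{z\in\mathbb Z}e^{-\beta z^2},\qquad S(s)=\min_{\beta>0}\,[\beta s+\ln\vartheta(\beta)].$$
Here $S(s)$ is the entropy of the discrete Gaussian of variance $s$. It increases strictly from $0$ to $\infty$.

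**Result 1.**

*(a) If $\chi\to\infty$ and $nq\to\infty$, then*
$$\lambda_1=(1+o(1))\,4\gamma R^2\Big(1-\frac{2R}{n-1}\Big). \tag{8}$$

*(b) If $2R$ is an integer and $\chi\to\chi_0\in(1,\infty)$, then*
$$\frac{\lambda_1}{2R}\to s_*,\qquad\text{where } S(s_*)=\tfrac12\ln\chi_0 . \tag{9}$$

*(c) If $2R\ge2$ is an integer and $\limsup\chi<1$, then $\lambda_1\to0$. The same holds whenever $R$ tends to a finite limit larger than $1/2$.*

For integer mean degree the gap therefore passes from $o(1)$ to order $R$ at $\chi=1$, that is, at $(4\pi R)^R=n$. This gives $R\sim\ln n/\ln\ln n$, far below the connectivity threshold $R\sim\frac12\ln n$. For $R\gg\ln n$ we have $\gamma\to1$. Eq. (8) then has its maximum, asymptotic to $4n^2/27$, at $R\sim n/3$, which accounts for the rise and fall seen in Ref. [1].

In the proof we pass to subsequences freely. Suppose first that $d$ has a finite limit above $1$. With $p'=(1-n^{-1/3})p$, we can whp obtain $G(n,m)$ from $G(n,p')$ by adding $o(n)$ edges. In $G(n,p')$ set aside $\varepsilon n$ vertices, with $\varepsilon$ small and fixed. The rest has a component of linear size, and for fixed $k$ the vertices set aside induce order $n$ components that are $k$-vertex paths [7]. Independently, and with probability bounded below, each path is joined to the rest by just one edge, which runs from an end of the path to that component. Most of these pendant paths are untouched by the added edges, so the giant component of $G(n,m)$ contains one. The weights along it are bounded. The trial function equal to $0,1,\dots,k-1$ along the path and zero elsewhere gives $\lambda_1=O(k^{-2})$. As $k$ is arbitrary, $\lambda_1\to0$.

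Now let $d\to\infty$ with $d\le\ell^3$. Here the gap is set by a vertex whose neighbors all have degrees unusually close to $d$. To find such vertices, put $D=\lceil d\rceil$ and let $Y_0,Y_1,\dots$ be independent Poisson variables of mean $d$. For a permutation-invariant set $\mathcal A\subset[d/2,2d]^D$ define
$$\mu=n\,P[Y_0=D]\;P[(1+Y_1,\dots,1+Y_D)\in\mathcal A]. \tag{10}$$
We claim that *if $\mu\gg\ell^{16}+ne^{-d^3/4}$, then whp the giant component has a vertex of degree $D$ whose neighbors' degrees form a vector in $\mathcal A$.*

To see this, let $X$ count the roots of depth-two trees with these degrees, such that no other edge meets the root or its children. Counting labelled trees and using Eq. (4) gives $\mathbb EX\sim\mu$. In the same way, vertex-disjoint pairs of trees contribute $(1+o(1))\mu^2$ to $\mathbb EX^2$. Intersecting trees have roots within distance four, and all degrees are at most $\ell^4$ with overwhelming probability. Such pairs thus contribute $O(\ell^{16}\mu)$, and Chebyshev's inequality gives $X\sim\mu$. Each tree has at least $d^2/2$ vertices, so by Eq. (6) only $o(\mu)$ of the roots lie outside the giant component. This proves the claim.

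For part (c) take $\mathcal A=\{(d,\dots,d)\}$. Stirling's formula gives
$$\mu\asymp n(2\pi d)^{-(d+1)/2}\asymp d^{-1/2}\chi^{-d/2}.$$
This is $n^{1-o(1)}$ for $d\le\sqrt\ell$ and at least $e^{c\sqrt\ell}$ otherwise, and $\mu/n\gg e^{-d^3/4}$. The claim provides a vertex with $V_i=2d(d-\bar d)^2\le2de^{-d}$. Eq. (3) completes the proof of (c).

Consider next (a) and (b), still with $d\le\ell^3$. Put $s_*=\gamma d$ in case (a). Then $s_*\to\infty$, because $e^{-1}\le\gamma e^{2\ell/d}\le1$. In both cases we must show that $\lambda_1\sim s_*d$. Since $\chi\ge1$, we have $d\ge\ell/\ln\ell$. Replacing $\bar d$ by $d$ therefore changes $M$ by $o(1)$ in norm, and we make this replacement.

Let $\beta=\beta(s)=S'(s)$ be the minimizer in the definition of $S$, so that $s=-(\ln\vartheta)'(\beta)$. Poisson summation gives
$$\sum_{z\in\mathbb Z}e^{-\beta(z-z_0)^2}=\sqrt{\pi/\beta}\,\sum_{j\in\mathbb Z}e^{-\pi^2j^2/\beta}\cos(2\pi jz_0).$$
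We use three well-known consequences (see Ref. [8] for the first two). The shifted sum is at most $\vartheta(\beta)$. The function $\sqrt\beta\,\vartheta(\beta)$ increases, so $s\beta\le\frac12$. Finally, $s\beta\to\frac12$ and $S(s)=\frac12\ln(2\pi es)+o(1)$ as $s\to\infty$.

The relevant rate function is
$$h(s)=\tfrac12\ln(2\pi d)+\frac s{2d}-S(s).$$
For fixed $t>0$, the difference $h(ts_*)-\ell/d$ equals $\frac12[(t-1)\gamma-\ln t]+o(1)$ in case (a), and $S(s_*)-S(ts_*)+o(1)$ in case (b). Fix a small $\varepsilon>0$. Using also $S'(s)\le1/(2s)$, we obtain a constant $c>0$ such that
$$h\big(K(1-\varepsilon)s_*\big)\ge\ell/d+c-\tfrac12\ln K\qquad\text{for all }K\ge1, \tag{11}$$
$$h\big((1+\varepsilon)s_*\big)\le\ell/d-c\qquad\text{if }(1+\varepsilon)s_*\le(1-\varepsilon)d. \tag{12}$$

For $s\le(1-\varepsilon)d$ bounded away from zero, put $\theta=\beta-1/(2d)$. Then $\theta\asymp\beta\asymp1/s$. If $Y$ is Poisson of mean $d$, or $\mathrm{Bin}(n-O(\ell^3),p)$, the local limit theorem gives $\sqrt{2\pi d}\,P[Y=y]=e^{-(y-d)^2/2d}+o(1)$ uniformly in $y$. Completing the square and using $\vartheta(\theta)\asymp\vartheta(\beta)$, we get
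$$\mathbb E\,e^{-\theta(Y+r-d)^2}\le(1+o(1))\frac{\vartheta(\beta)}{\sqrt{2\pi d}}, \tag{13}$$
uniformly in $s$ and in the shift $r$.

For the upper bound on the gap, take $s=(1+\varepsilon)s_*$ and $\xi_j=1+Y_j-d$. Define $\mathcal A$ by the conditions $|\xi_j|\le d/2$ and $\sum_j\xi_j^2\le(1+\varepsilon)sd$. If $s_*/d\to1$, they hold whp by the law of large numbers, and $\mu\asymp n/\sqrt d$.

Otherwise we may assume $s\le(1-\varepsilon)d$. Tilt the law of each $\xi_j$ by $e^{-\theta\xi^2}\mathbf 1_{|\xi|\le d/2}$. By the local limit theorem, the normalization is asymptotic to $\vartheta(\beta)/\sqrt{2\pi d}$, the tilted second moment is asymptotic to $s$, and the fourth moment is $O(s^2)$. Here we use that $\xi_j$ is an integer in case (b), while in case (a) $s\to\infty$ and the shift of the lattice is immaterial. Under the tilted law $\sum_j\xi_j^2\sim sd$. Undoing the tilt shows that $\mathcal A$ has probability at least $e^{-dh(s)-o(d)}$, so $\mu\ge e^{cd/2}$ by Eq. (12).

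In either situation the claim after Eq. (10) gives a vertex with $V_i\le D(D-d)^2+(1+\varepsilon)^2s_*d$. The first term is zero in case (b) and $o(s_*d)$ in case (a). Hence $\lambda_1\le(1+o(1))s_*d$ by Eq. (3).

The lower bound must also exclude modes supported on several vertices, for example a weakly bound vertex together with attached leaves. Define truncated quantities
$$\kappa=d^{1/3}s_*,\qquad a_i=\min\{(d_i-d)^2,\kappa\},\qquad \tilde V_i=\sum_{j\sim i}(a_i+a_j).$$
Call a vertex *thin* if its degree is below $d^{3/4}$. A *$k$-cluster* is a tree in the graph consisting of a non-thin root and $k\ge0$ thin vertices. Put $c_k=1+k+k^2\le e^{3k/2}$ and $t_k=(1-\varepsilon)c_ks_*$. We show that *whp every $k$-cluster has $k\le4\ell/(3d)$, and its root satisfies $\tilde V_i\ge t_kd$.* By Eq. (4) we may estimate the probabilities in $G(n,p)$.

For a given root there are $\binom{n-1}k(k+1)^{k-1}$ possible trees, and this number times $p^k$ is at most $(ed)^k$. Each non-root vertex independently has fewer than $d^{3/4}$ neighbors outside the tree with probability $e^{-d+o(d)}$. The expected number of $k$-clusters at a given root is thus at most $e^{-0.9kd}$. A union bound excludes $k=\lfloor4\ell/(3d)\rfloor+1$, and with it all larger clusters. For the remaining $k$ we have $c_k=O(\ln^2d)$ and $t_k\le(1-\varepsilon)d$. In case (a) the last inequality follows from $c_k\le e^{2\ell/d}\le1/\gamma$.

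If the root has $a_i=\kappa$, then $\tilde V_i\ge d^{3/4}\kappa\ge t_kd$. Otherwise the set $J$ of its neighbors outside the tree has size $d+O(d^{2/3})$. Expose all pairs that meet the tree or lie within $J$. The degrees of the vertices of $J$ are then independent binomials plus known shifts. Apply Eq. (13) with $s=t_k$. The truncation adds at most $e^{-\theta\kappa}=o(d^{-1/2})$ to each expectation, so Markov's inequality gives
$$P\Big[\sum_{j\in J}a_j\le t_kd\Big]\le e^{\theta t_kd}\Big[(1+o(1))\frac{\vartheta(\beta)}{\sqrt{2\pi d}}\Big]^{|J|}=e^{-dh(t_k)+o(d)}.$$
By Eq. (11), the expected number of clusters with $\tilde V_i<t_kd$ is at most
$$Cn\sum_ke^{-0.9kd-dh(t_k)+o(d)}\le C\sum_{k\ge0}e^{-0.15kd-cd+o(d)}\to0,$$
as required.

Now partition the giant component into clusters by a breadth-first search from the non-thin vertices. Split each edge weight into $a_i+a_j$ and a nonnegative remainder. On an edge of a $k$-cluster the remainder is at least $(1-\varepsilon)d^2\ge t_kd$, since one endpoint is thin. Apply Eq. (2) to the weights $a_i+a_j$. For a unit vector $f\perp\mathbf 1$ this gives
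$$f^\top Mf\ge\sum_{\text{clusters}}t_kd\,\Big[f_{\rm root}^2+\sum_{\text{cluster edges}}(f_i-f_j)^2\Big]-2\kappa\|H\|. \tag{14}$$
By Cauchy–Schwarz, $f_j^2$ at each of the $k$ thin vertices is at most $k+1$ times the bracket. The sum of $f_j^2$ over the cluster is therefore at most $c_k$ times the bracket. Also $\kappa\|H\|=o(s_*d)$ by Eq. (5). Hence $\lambda_1\ge(1-\varepsilon-o(1))s_*d$. This proves (b), and (a) for $d\le\ell^3$.

It remains to treat denser graphs, for which we assume only $d\gg\ell^2$ and $\sigma\to\infty$. The following estimates hold with overwhelming probability, and we derive them in $G(n,p)$. Put $x_i=(d_i-d)/\sigma$. Bernstein's inequality gives $\max x_i^2=O(\Lambda)$, where $\Lambda=\ell+\ell^2/\sigma^2=o(\sqrt d)$. The ordinary Laplacian is at least $\min d_i-\|H\|>0$ on $\mathbf 1^\perp$, so the graph is connected. In $G(n,m)$ this means $\phi_i=\sigma x_i$.

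Let $\langle\cdot\rangle$ denote the average over vertices. Each edge affects only two degrees, so Finner's inequality [9] gives $\mathbb E\prod_ig(x_i)\le[\mathbb Eg(x_1)^2]^{n/2}$ for $g\ge0$. Together with Hoeffding's lemma, it shows that for $0\le F\le B$ the average $\langle F(x)\rangle$ deviates from its mean by more than $t$ with probability at most $2e^{-nt^2/B^2}$ (compare Ref. [10]). We apply this to indicator functions, and to powers cut off at $|x|=\ell^2$. It follows that the empirical law of the $x_i$ tends to the standard normal law, and that
$$\langle x^2\rangle=1+O(n^{-1/3}),\qquad\langle x^4\rangle=3+O(\sigma^{-2}+n^{-1/3}),\qquad\langle x^6\rangle=O(1). \tag{15}$$

Next write $\sum_{j\sim i}(d_j-d)^2=\sum_{j\ne i}A_{ij}(d_j-A_{ij}+1-d)^2$. The coefficients on the right are independent of row $i$ of $A$. They are $O(\sigma^2\Lambda)$ and sum to $(1+o(1))n\sigma^2$. Since $\Lambda\ell=o(d)$, Chernoff's bound makes the sum $(1+o(1))d\sigma^2$ for every $i$. For unit $f$, the last term of Eq. (2) is $O(\sigma^2\Lambda\sqrt d)=o(d\sigma^2)$. Thus, uniformly over unit vectors $f\perp\mathbf 1$,
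$$\frac{f^\top Mf}{d\sigma^2}=\sum_i(1+z_i^2)f_i^2+o(1),\qquad \frac{V_i}{d\sigma^2}=1+z_i^2+o(1), \tag{16}$$
where $z_i=x_i\sqrt{d_i/d}$. Since $\min z_i^2\to0$, Eqs. (3) and (16) give $\lambda_1\sim d\sigma^2$. In this range $\gamma\to1$, so the proof of Result 1 is complete.

We turn to localization, measured as in Ref. [1] by the inverse participation ratio $\mathrm{IPR}(\lambda_k)=\sum_i\Psi_k(i)^4$. For the lightest modes, define $u>0$ and $\tau$ by
$$u^3e^{u^2}=\frac{n^2\sigma}{2^{3/2}\pi d},\qquad\tau=\frac{\sqrt2\,\sigma^3}{u}. \tag{17}$$

**Result 2.** *Let $R\gg\ln^3n$ and $\limsup p<1$, and fix $k\ge1$. There is a vertex $i_k$ with $\Psi_k(i_k)^2\to1$, so $\mathrm{IPR}(\lambda_k)\to1$. Its degree differs from $d$ by $O((d/\ell)^{1/4})$ in probability. Moreover, the variables*
$$\frac{\lambda_r-d\langle\phi^2\rangle}{\tau}+u^2,\qquad r=1,\dots,k,$$
*converge jointly in law to the $k$ lowest points of a Poisson process of intensity $e^y\,dy$. In particular, the first of them exceeds $y$ with limiting probability $\exp(-e^y)$.*

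The proof uses an elementary fact. Let real numbers $U_i$ have ordered values $U_{(1)}<\dots<U_{(k+1)}\le\cdots$ at vertices $i_1,i_2,\dots$, with the first $k$ spacings at least $g$. If orthonormal vectors $f_1,\dots,f_k$ satisfy $\sum_iU_if_r(i)^2\le U_{(r)}+\delta$, then
$$f_k(i_k)^2\ge1-2k\delta/g. \tag{18}$$
Indeed, $\rho_r(i)=\sum_{j\le r}f_j(i)^2$ lies in $[0,1]$ and has total mass $r$. If $e_r$ is its mass outside $\{i_1,\dots,i_r\}$, then
$$r\delta\ge\sum_iU_i\rho_r(i)-\sum_{j\le r}U_{(j)}\ge ge_r.$$
Eq. (18) follows from $f_k(i_k)^2=\rho_k(i_k)-\rho_{k-1}(i_k)\ge1-e_k-e_{k-1}$.

Under the assumptions of Result 2 we have $\sigma^2\asymp d$, $u^2\asymp\ell$ and $\max\phi_i^2=O(d\ell)$. Put $\eta=(\ell^3/d)^{1/4}\to0$, so that $d\ell\asymp\eta^2\tau$, and let $U_i=V_i-\eta d\phi_i^2$. The last term of Eq. (2) is at most $\eta d\sum_i\phi_i^2f_i^2+\max\phi_i^2\,\|Hf\|^2/(\eta d)$ in absolute value. For unit $f\perp\mathbf 1$ we obtain
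$$f^\top Mf\ge\sum_iU_if_i^2-O(\eta\tau). \tag{19}$$
With the min–max principle and Eq. (3), this gives
$$U_{(r)}-o(\tau)\le\lambda_r\le V_{(r)}+o(\tau). \tag{20}$$
We now show that the lowest values of $U$ and of $V$ have the same Poisson limit.

Fix a set $I$ of $k$ vertices. For every vertex $j$, let $d+\psi_j$ be its number of neighbors outside $I$, so that $\phi_j=\psi_j+\sum_{i\in I}A_{ij}$. Let $b$ be the average of $\psi_j^2$ over $j\notin I$, and put
$$T_i=\sum_{j\notin I}A_{ij}(\psi_j^2-b),\qquad i\in I.$$
In $G(n,p)$, condition on the graph outside $I$. For $i,i'\in I$, Bernstein's inequality shows that with overwhelming probability $\sum_{j\notin I}A_{ij}A_{i'j}\psi_j$ is within $O(d\ell)$ of its conditional mean. That mean is $p$ or $p^2$ times $\sum_{j\notin I}\psi_j$. The estimate carries over to $G(n,m)$, where $\sum_{j\notin I}\psi_j=O(d)$ because $\sum_j\phi_j=0$. Expanding the squares now gives
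$$\sum_{j\sim i}\phi_j^2=T_i+(d+\psi_i)b+O(d\ell),\qquad db=d\langle\phi^2\rangle+O(d\ell).$$
We also have $b=O(d)$, $d_i=d(1+O(\eta))$ and $|\psi_i|\le\eta\psi_i^2+1/\eta$. Hence, with overwhelming probability, both $U_i$ and $V_i$ have the form
$$d\langle\phi^2\rangle+T_i+(1+O(\eta))\,d\psi_i^2+O(\eta\tau),\qquad i\in I. \tag{21}$$

In $G(n,m)$, condition on the edges inside $I$, the graph outside $I$, and the values $\psi_i$ for $i\in I$. The $T_i$ are then independent. Each is a centered sum of a sample drawn without replacement from the numbers $\psi_j^2$.

We use Theorem 1.2 of Ref. [11]. Suppose that $n'$ numbers have variance $v^2$, third absolute central moment $\nu v^3$, and largest deviation $B$ from their mean. Let $T$ be the centered sum of a sample of size $r$, and put $\omega^2=r(1-r/n')$. Then $P[T\le-yv\omega]\sim Q(y)$, where $Q$ is the standard normal upper tail, uniformly for $0\le y=o(\min\{\omega v/B,(\omega/\nu)^{1/3}\})$, provided $\omega/\nu\to\infty$.

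By Eq. (15) and $|\psi_j-\phi_j|\le k$, with overwhelming probability the conditioning gives
$$v^2=2\sigma^4(1+o(1/\ell)),\quad\omega^2=\sigma^2(1+o(1/\ell)),\quad\nu=O(1),\quad B=O(d\ell).$$
Since $d\gg\ell^3$, the conditional probability of $T_i\le-\sqrt2\sigma^3y$ is $(1+o(1))Q(y)$ for $0\le y\le K\sqrt\ell$, with any fixed $K$. If $K$ is large, larger values of $y$ contribute $o(n^{-k})$ by monotonicity.

By Eq. (4), on the range $\psi_i=O(\sqrt{d\ell})$ the joint law of the $\psi_i$, $i\in I$, agrees up to a factor $1+o(1)$ with that of independent copies of $\psi=\mathrm{Bin}(n-k,p)-d$. For bounded $y_i$ and any sequence $\zeta\to1$ we therefore have
$$P\big[T_i+\zeta d\psi_i^2\le(y_i-u^2)\tau\ \text{ for all }i\in I\big]=(1+o(1))\prod_{i\in I}\mathbb E\,Q\Big(u+\frac{\zeta d\psi^2/\tau-y_i}u\Big)+o(n^{-k}).$$
The ratio $Q(u+t/u)/Q(u)$ tends to $e^{-t}$, and it is $O(e^{-t})$ for $t$ bounded below. Also $1\ll\tau/d\ll\sigma^2$. The local limit theorem, dominated convergence and Eq. (17) show that each factor is asymptotic to
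$$e^{y_i}\frac{Q(u)}{\sqrt{2\pi}\,\sigma}\int_{\mathbb R} e^{-(d/\tau)t^2}\,\mathrm dt=e^{y_i}Q(u)\sqrt{\frac{\tau}{2d\sigma^2}}\sim\frac{e^{y_i}}n. \tag{22}$$
As $k$ is arbitrary, all factorial moments converge. This proves the Poisson limit for both $U$ and $V$.

Since $U_{(r)}\le V_{(r)}$ and their rescaled limit laws coincide, $V_{(r)}-U_{(r)}=o(\tau)$. Eq. (20) gives the limit of the eigenvalues. The limiting points are distinct, so Eqs. (18) and (19) apply with $\delta/g\to0$ and give the localization. Finally, the part of the integral in Eq. (22) with $t^2>K\tau/d$ is a fraction of the whole that vanishes as $K\to\infty$. This bounds the degree of $i_k$ and proves Result 2.

The lightest particles thus sit on vertices of almost exactly average degree, which are singled out by the regularity of their neighborhoods. The heaviest particles depend only on the degree of their own vertex.

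**Result 3.** *Let $R\gg\ln^2n$ and $\limsup p<1$, and fix $k\ge1$. Then $\lambda_{n-k}\sim8R^2q\ln n$ and $\mathrm{IPR}(\lambda_{n-k})\to1$. Whp the heaviest mode localizes either on the vertex of largest degree or on the vertex of smallest degree. The first alternative has probability*
$$\frac1{1+\exp\!\big(-\tfrac83\sqrt{\ln^3n/R}\,\big)}+o(1). \tag{23}$$

By Eq. (16), we need the extreme values of $z_i^2=x_i^2+qx_i^3/\sigma$. For $x=O(\sqrt\ell)$ we have $x^4=o(\sigma^2)$. Stirling's formula then shows that the binomial probability of the degree $d+\sigma x$ is asymptotic to
$$\frac1{\sqrt{2\pi}\sigma}\exp\Big[-\frac{x^2}2+\frac{(q-p)x^3}{6\sigma}\Big]\sim\frac{e^{-z^2/2+\alpha z^3}}{\sqrt{2\pi}\sigma},\qquad\alpha=\frac{4q-p}{6\sigma}.$$
Summing gives $P[\pm z_i>y]\sim Q(y)e^{\pm\alpha y^3}$ for $y\asymp\sqrt\ell$. A bounded change of the degree does not affect these asymptotics. As above, Eq. (4) therefore makes the tail probabilities of finitely many vertices factorize.

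Choose $y_*\sim\sqrt{2\ell}$ with $2nQ(y_*)\cosh(\alpha y_*^3)=1$. By factorial moments, the points $(z_i^2-y_*^2)/2$ converge to a Poisson process of intensity $e^{-y}dy$. The corresponding signs of the $z_i$ are asymptotically independent of each other and of the points, and are positive with probability $(1+e^{-2\alpha y_*^3})^{-1}+o(1)$. This equals Eq. (23). Indeed, $2\alpha y_*^3\sim\frac83\sqrt{\ell^3/R}$ if $p\to0$, and both expressions tend to zero if $p$ stays away from zero.

Let $z_{(r)}^2$ be the $r$th largest $z_i^2$. The off-diagonal entries of $M$ are $O(d\ell)=o(d\sigma^2)$. The principal submatrix on the top $r$ vertices thus gives $\lambda_{n-r}/(d\sigma^2)\ge1+z_{(r)}^2-o(1)$, and Eq. (16) gives the matching upper bound. Eq. (18), with $U_i=-z_i^2$, localizes $\Psi_{n-k}$ on the vertex carrying $z_{(k)}^2$. Since $z_i$ increases with $d_i$ for $d_i>d/3$, the top vertex has the largest or the smallest degree according to the sign of $z_i$. This proves Result 3.

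Eq. (23) confirms the preference of the heaviest mode for large degree, reported in Ref. [1], when $\ln^2n\ll R\ll\ln^3n$. For $R\gg\ln^3n$ the preference disappears, and in half of the graphs this mode sits on the least connected vertex.

Eq. (16) also describes the intermediate masses.

**Result 4.** *Let $R\gg\ln^2n$ and $nq\to\infty$. The empirical law of $E_k=\lambda_k/(d\sigma^2)$ converges to the law of $1+Z^2$, with $Z$ standard normal. For fixed $K$ and $\varepsilon>0$, all massive modes with $E_k\le K$ have weight $1-o(1)$ on the vertices with $|1+\phi_i^2/\sigma^2-E_k|\le\varepsilon$. In particular, each of them concentrates on $o(n)$ vertices.*

To prove this, put $W=\mathrm{diag}(1+z_i^2)$ and note that $z_i=(1+o(1))x_i$ uniformly. The first statement follows from Eq. (16) and interlacing. Eq. (16) also gives
$$(W-E_k)\Psi_k=w_k\mathbf 1/\sqrt n+o(1)$$
in norm, uniformly in $k$, for some scalars $w_k$. Fix $\delta\in(0,1)$. The density of $1+Z^2$ is bounded below on $(1,K+1]$, so whp at least $c\delta n$ vertices have $|W_{ii}-E_k|\le\delta$, with $c$ depending only on $K$. Restricting the equation to these vertices gives $|w_k|\sqrt{c\delta}\le\delta+o(1)$. As $\delta$ is arbitrary, $\|(W-E_k)\Psi_k\|\to0$ uniformly. Chebyshev's inequality gives the second statement, and letting $\varepsilon\to0$ slowly gives the third.

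We note that the integrality assumption in the first statement of Result 1(c) cannot be dropped. Suppose that $d\sim\ell/\ln\ell$ stays at distance at least $\delta>0$ from the integers. The derivation of Eq. (14), with all $a_i=\delta^2$, gives $\lambda_1\ge c\,d^{3/4}/\ln^2d\to\infty$, although $\chi\to0$. The exact gap for noninteger $d$ and bounded $\chi$ remains open. We have also not determined the shape of the lightest modes for $R=O(\ln^3n)$, or the number of vertices that an intermediate mode occupies.

In conclusion, the degree field sustains a mass gap in large random graphs only if the density grows with the size. For integer mean degree the gap opens at $(4\pi R)^R=n$, when the last vertex with a perfectly regular neighborhood disappears, and it then follows Eqs. (9) and (8). In the denser graphs of Results 2–4, the lightest and heaviest particles each occupy a single vertex, while a particle of intermediate mass is confined to vertices whose degree fluctuation matches its mass.

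## References

[1] I. Kleftogiannis and I. Amanatidis, *Mass generation in graphs*, arXiv:2604.05494 (2026).

[2] R. Ducatez and R. Rivier, arXiv:2309.17292 (2023).

[3] A. Campbell, K. Luh and S. O'Rourke, arXiv:2610.09076 (2026).

[4] J. Alt, R. Ducatez and A. Knowles, arXiv:2106.12519 (2021).

[5] X. Li, Y. Li and Z. Wang, arXiv:2007.13059 (2020).

[6] J. Lei and A. Rinaldo, Ann. Statist. **43**, 215 (2015).

[7] B. Bollobás, *Random Graphs*, 2nd ed., Cambridge University Press (2001).

[8] W. Banaszczyk, Math. Ann. **296**, 625 (1993).

[9] H. Finner, Ann. Probab. **20**, 1893 (1992).

[10] D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan, arXiv:1205.1478 (2012).

[11] Z. Hu, J. Robinson and Q. Wang, Ann. Statist. **35**, 673 (2007), arXiv:0708.1880.
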